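# A short proof of the Braides–Dal Maso stability theorem for non-local functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides and Dal Maso proved that sums of a local Sobolev energy and a double integral are stable under Γ-convergence when the underlying measures converge in the Sobolev cut norm and in mass. We give a short, self-contained proof of the full theorem. The lower bound comes from integrating one pointwise inequality. The upper bound follows from the lower bound and one truncation. The same proof gives Mosco convergence and works under a weaker hypothesis on the measures.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be bounded and open, with $d\ge1$, and let $1<p<\infty$. Write
$$X=W^{1,p}_0(\Omega),\qquad \|u\|=\|\nabla u\|_{L^p},\qquad \mathcal D=C_c^\infty(\Omega),\qquad \tau_\lambda s=\max\{-\lambda,\min\{s,\lambda\}\}.$$
Elements of $X$ are identified with their Borel quasicontinuous representatives (see Section 2). The *Sobolev cut norm* of a signed Radon measure $\nu$ on $\Omega^2=\Omega\times\Omega$ is
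$$\|\nu\|_\square=\sup\Big\{\Big|\int\varphi(x)\psi(y)\,d\nu\Big| : \varphi,\psi\in\mathcal D,\ \|\varphi\|\le1,\ \|\psi\|\le1\Big\}.$$
Integrals without a specified domain are over $\Omega^2$. We make the same assumptions as [1].

**(M)** The measures $\mu_k,\mu$ are finite positive Borel measures on $\Omega^2$ with finite cut norm, and
$$\|\mu_k-\mu\|_\square\to0,\qquad \mu_k(\Omega^2)\to\mu(\Omega^2).$$

**(F)** The function $f:\mathbb R^2\to[0,\infty)$ is continuous. There are $a,b\ge0$ and an unbounded set $\Lambda\subset[0,\infty)$ such that
$$f(\tau_\lambda s,\tau_\lambda t)\le a f(s,t)+b\qquad\text{for all } s,t\in\mathbb R,\ \lambda\in\Lambda.$$

**(G)** The functions $g_k,g:\Omega\times\mathbb R^d\to\mathbb R$ are Carathéodory. There are $c_0,c_1>0$ and $\alpha\in L^1(\Omega)$ such that $g_k(x,\xi)$ and $g(x,\xi)$ always lie between $c_0|\xi|^p$ and $c_1|\xi|^p+\alpha(x)$.

For $u\in X$ put
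$$F_k(u)=\int f(u(x),u(y))\,d\mu_k,\qquad G_k(u)=\int_\Omega g_k(x,\nabla u)\,dx,$$
and define $F,G$ in the same way from $\mu,g$.

**Theorem 1** (Braides–Dal Maso [1, Theorem 5.1 and Remark 5.2]). *Assume (M), (F) and (G). If $G_k$ Γ-converges to $G$ in the weak topology of $X$, then $F_k+G_k$ Γ-converges to $F+G$ in that topology. If $G_k$ converges to $G$ in the sense of Mosco, then so does $F_k+G_k$ to $F+G$.*

The dual $X^*$ is separable, and $G_k$ and $F_k+G_k$ are bounded below by $c_0\|\cdot\|^p$. For such functionals, weak Γ-convergence of $H_k$ to $H$ has the usual sequential meaning [6, Proposition 8.10]:

- $H(u)\le\liminf_k H_k(u_k)$ whenever $u_k\rightharpoonup u$;
- every $u$ has a *recovery sequence*, that is, $u_k\rightharpoonup u$ with $H_k(u_k)\to H(u)$.

Mosco convergence means that, in addition, recovery sequences can be chosen to converge strongly.

### Previous work

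The only earlier proof I know is that of [1]. The later papers [2, 3] cite it and study different questions. That proof has three parts.

1. Theorems of Grun-Rehomme [8] and Brezis–Browder [4] on signed measures in $X^*$ are used to extend the cut-norm inequality to products of bounded, compactly supported Sobolev functions (Theorem 3.4).
2. Convergence of the double integrals is proved in stages: for such products, for polynomials with cut-offs, for polynomials by tightness, for continuous integrands along uniformly bounded sequences, and for bounded integrands along general sequences by level-set estimates. The lower bound comes last (statements 4.1–4.7).
3. The upper bound is proved for bounded $u$ using a result of Buttazzo and Dal Maso [5] on uniformly bounded recovery sequences. It is extended to all $u$ by lower semicontinuity of the Γ-limsup.

### What is new

We prove the lower bound first, directly for arbitrary weakly convergent sequences. Inequality (3) below compares such a sequence with a fixed smooth function. Each error term is non-negative and contains only one non-smooth factor. This has three consequences.

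- Products of two non-smooth functions never occur, and only upper estimates of the errors are needed. Fatou's lemma therefore replaces the Brezis–Browder theorem.
- Multiplying by a cut-off only decreases the integrand, and no $L^\infty$ bound is used. The polynomial stages, the tightness argument and the level-set estimates for $\mu_k$ all disappear.
- The cut norm is used only with one test function held fixed, so (M) can be weakened (Section 5).

For the upper bound, we truncate an arbitrary recovery sequence at slowly growing heights. This treats bounded and unbounded $u$ together and does not need [5].

Some ingredients are borrowed. Testing a weighted marginal on the absolute value of a weakly convergent sequence appears in [1, Lemma 4.1]. Observation (1) below and the use of (F) for dominated convergence are also from [1]. Freezing the arguments of a Lipschitz integrand is used for Lebesgue measure in [2, Section 3]. Lipschitz approximation and the passage from lower bounds to limits are familiar from the portmanteau theorem. No result of [1–5] or [8] is assumed.

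## 2. Preliminaries

The capacity of $A\subset\Omega$ is the infimum of $\|w\|^p$ over all $w\in X$ with $w\ge1$ a.e. in a neighbourhood of $A$. "Quasi-everywhere" (q.e.) means outside a set of capacity zero. A function is quasicontinuous if it is continuous after open sets of arbitrarily small capacity are removed from its domain. We use three textbook facts; see [7, Chapter 4] and [9, Chapters 1 and 4].

**(S1)** If $u\in X$, then $|u|$ and $\tau_\lambda u$ belong to $X$. Moreover, $\|\,|u|\,\|=\|u\|$ and $\nabla\tau_\lambda u=\mathbf 1_{\{|u|\le\lambda\}}\nabla u$ a.e.

**(S2)** By Rellich's theorem, $u_k\rightharpoonup u$ in $X$ if and only if $(u_k)$ is bounded in $X$ and $u_k\to u$ in $L^p$. In particular, $u_k\rightharpoonup u$ implies $|u_k|\rightharpoonup|u|$.

**(S3)** Every $u\in X$ has a Borel quasicontinuous representative, unique q.e. There are $\varphi_n\in\mathcal D$ converging to it in $X$ and q.e. If $u\ge0$ a.e., one can take $\varphi_n\ge0$.

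Taking absolute values, truncating and subtracting smooth functions all preserve quasicontinuity. These operations can therefore be performed pointwise on representatives.

A *cut-off* is a function $\eta\in\mathcal D$ with $0\le\eta\le1$. If $\|\nu\|_\square<\infty$, the form
$$(\varphi,\psi)\mapsto\int\varphi(x)\psi(y)\,d\nu$$
extends by density from $\mathcal D\times\mathcal D$ to a bilinear form $B_\nu$ on $X\times X$, of norm $\|\nu\|_\square$.

**Lemma 2.** *Let $\nu$ be a finite positive Borel measure on $\Omega^2$ with $\|\nu\|_\square<\infty$.*

*(a) If $A$ has capacity zero, then $A\times\Omega$ and $\Omega\times A$ are $\nu$-null.*

*(b) If $0\le w\in X$ and $\eta$ is a cut-off, then*
$$\int w(x)\eta(y)\,d\nu\le B_\nu(w,\eta),\qquad \int \eta(x)w(y)\,d\nu\le B_\nu(\eta,w).$$

*Proof.* By symmetry, it suffices to treat the first variable. Fix a cut-off $\eta$. The functional $B_\nu(\cdot,\eta)$ is non-negative on non-negative elements of $\mathcal D$. By (S3), it is therefore monotone on $X$.

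(a) Choose open sets $U_n$ with $A\subset U_n\subset\Omega$, and $w_n\in X$ with $w_n\ge1$ a.e. on $U_n$ and $\|w_n\|\to0$. Every cut-off $\zeta$ supported in $U_n$ satisfies $\zeta\le|w_n|$ a.e., so $B_\nu(\zeta,\eta)\le B_\nu(|w_n|,\eta)$. Letting $\zeta\uparrow\mathbf 1_{U_n}$ gives
$$\int_{U_n\times\Omega}\eta(y)\,d\nu\le B_\nu(|w_n|,\eta)\longrightarrow0.$$
Thus $\eta(y)$ has integral zero over $(\bigcap_nU_n)\times\Omega$. Now let $\eta\uparrow1$.

(b) Take $0\le\varphi_n\to w$ as in (S3). By (a), $\varphi_n(x)\to w(x)$ for $\nu$-a.e. $(x,y)$. Fatou's lemma gives
$$\int w(x)\eta(y)\,d\nu\le\lim_n B_\nu(\varphi_n,\eta)=B_\nu(w,\eta).\qquad\blacksquare$$

By (a), $F_k$ and $F$ do not depend on the choice of quasicontinuous representatives.

## 3. The lower bound

Write $B_k=B_{\mu_k}$ and $B=B_\mu$. Assumption (M) has two immediate consequences. First,
$$\int h\,d\mu_k\to\int h\,d\mu\qquad\text{for every }h\in C_c(\Omega^2).\tag{1}$$
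Indeed, this holds for $h=\varphi(x)\psi(y)$ with $\varphi,\psi\in\mathcal D$. These products span a dense subspace of $C_0(\Omega^2)$ by Stone–Weierstrass, and the masses are bounded.

Second, if $w_k\rightharpoonup w$ in $X$ and $\eta\in\mathcal D$, then
$$B_k(w_k,\eta)\to B(w,\eta),\qquad B_k(\eta,w_k)\to B(\eta,w).\tag{2}$$
Indeed, $|B_k(w_k,\eta)-B(w_k,\eta)|\le\|\mu_k-\mu\|_\square\|w_k\|\|\eta\|\to0$, and $B(\cdot,\eta)\in X^*$. The other limit is symmetric.

**Proposition 3.** *Assume (M), and let $u_k\rightharpoonup u$ and $v_k\rightharpoonup v$ in $X$. For every continuous $\Phi:\mathbb R^2\to[0,\infty)$,*
$$\int\Phi(u(x),v(y))\,d\mu\le\liminf_k\int\Phi(u_k(x),v_k(y))\,d\mu_k.$$
*For every bounded continuous $\Phi:\mathbb R^2\to\mathbb R$, the integrals on the right converge to the integral on the left.*

*Proof.* The second assertion follows by applying the first to $\sup|\Phi|\pm\Phi$, because the masses converge.

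For the first, note that the non-negative Lipschitz functions
$$\Phi_L(s,t)=\inf_{s',t'}\big\{\Phi(s',t')+L|s-s'|+L|t-t'|\big\}$$
increase to $\Phi$ as $L\to\infty$. By monotone convergence, we may assume that $\Phi$ is $L$-Lipschitz in each variable. Let $I$ denote the liminf in the statement.

Fix a cut-off $\eta$ and $\varphi,\psi\in\mathcal D$. Since $\Phi\ge0$ and $0\le\eta\le1$, at every point of $\Omega^2$ we have
$$
\begin{aligned}
\eta(x)\eta(y)\,\Phi(\varphi(x),\psi(y))\le{}&\Phi(u_k(x),v_k(y))\\
&+L\,|u_k-\varphi|(x)\,\eta(y)+L\,\eta(x)\,|v_k-\psi|(y).
\end{aligned}\tag{3}
$$
Integrate with respect to $\mu_k$. By Lemma 2(b), the last two terms contribute at most
$$L\,B_k(|u_k-\varphi|,\eta)+L\,B_k(\eta,|v_k-\psi|).$$
Let $k\to\infty$, using (1) on the left, and (S2) and (2) on the right:
$$\int\eta(x)\eta(y)\,\Phi(\varphi(x),\psi(y))\,d\mu\le I+L\,B(|u-\varphi|,\eta)+L\,B(\eta,|v-\psi|).$$
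Now let $\varphi\to u$ and $\psi\to v$ along sequences given by (S3). The last two terms tend to zero, because $B$ is bounded. By Lemma 2(a), $(\varphi(x),\psi(y))\to(u(x),v(y))$ for $\mu$-a.e. $(x,y)$. Fatou's lemma gives
$$\int\eta(x)\eta(y)\,\Phi(u(x),v(y))\,d\mu\le I.$$
Finally, let $\eta\uparrow1$. $\blacksquare$

Proposition 3 also recovers the continuity and semicontinuity results [1, Theorem 4.6 and Corollary 4.7].

## 4. Proof of Theorem 1

The liminf inequality for $F_k+G_k$ follows by adding the one for $G_k$ to Proposition 3, applied with $\Phi=f$ and $v_k=u_k$.

To construct a recovery sequence, fix $u\in X$ and choose $u_k\rightharpoonup u$ with $G_k(u_k)\to G(u)$. If $F(u)=\infty$, the liminf inequality shows that $(u_k)$ is already a recovery sequence for $F_k+G_k$.

Suppose that $F(u)<\infty$. Then
$$\lim_{k\to\infty}F_k(\tau_\lambda u_k)=F(\tau_\lambda u)\quad\text{for each }\lambda\ge0,\qquad\qquad \lim_{\Lambda\ni\lambda\to\infty}F(\tau_\lambda u)=F(u).$$
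The first limit is Proposition 3 for the bounded continuous function $\Phi(s,t)=f(\tau_\lambda s,\tau_\lambda t)$. The second follows from (F) by dominated convergence, since $\mu$ is finite. By a diagonal choice, there are $\lambda_k\in\Lambda$ tending to infinity so slowly that $z_k=\tau_{\lambda_k}u_k$ satisfies
$$F_k(z_k)\to F(u).\tag{4}$$

We have $\|z_k\|\le\|u_k\|$, and
$$|z_k-u|\le|u_k-u|+|\tau_{\lambda_k}u-u|\to0\quad\text{in }L^p.$$
Hence $z_k\rightharpoonup u$ by (S2).

The Lebesgue measure of $E_k=\{|u_k|>\lambda_k\}$ tends to zero by Chebyshev's inequality. Almost everywhere, $\nabla z_k$ equals $0$ on $E_k$ and $\nabla u_k$ off $E_k$. Since $g_k\ge0$ and $g_k(x,0)\le\alpha(x)$,
$$G_k(z_k)\le G_k(u_k)+\int_{E_k}\alpha\,dx\longrightarrow G(u).\tag{5}$$
By (4), (5) and the liminf inequality, $(z_k)$ is a recovery sequence for $F_k+G_k$. This proves the Γ-convergence.

In the Mosco case, choose $u_k\to u$ strongly. Then
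$$\|z_k-u\|\le\|u_k-u\|+\|\nabla u\|_{L^p(E_k)}\to0,$$
so the recovery sequence converges strongly as well. $\blacksquare$

## 5. A by-product: a weaker hypothesis

**Corollary 4.** *Theorem 1 and Proposition 3 remain true if the condition $\|\mu_k-\mu\|_\square\to0$ in (M) is replaced by*
$$B_k(\cdot,\eta)\to B(\cdot,\eta)\ \text{ and }\ B_k(\eta,\cdot)\to B(\eta,\cdot)\quad\text{strongly in }X^*,\ \text{for each }\eta\in\mathcal D.\tag{6}$$

*Proof.* Convergence in the cut norm was used only to obtain (1) and (2). Both follow from (6) by the same arguments. $\blacksquare$

When $p\le d$, condition (6) is strictly weaker, and it even allows unbounded cut norms. Let $\sigma_k$ be the uniform probability measures on balls in $\Omega$ with a fixed centre $x_0$ and radii tending to zero. Put $N_k=\|\sigma_k\|_{X^*}<\infty$. Since $p\le d$,
$$\liminf_kN_k\ge\sup\{|\varphi(x_0)|:\varphi\in\mathcal D,\ \|\varphi\|\le1\}=\infty.$$
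The measures $\mu_k=N_k^{-3/2}\,\sigma_k\otimes\sigma_k$ have masses tending to zero, and
$$\|B_k(\cdot,\eta)\|_{X^*}=\|B_k(\eta,\cdot)\|_{X^*}\le N_k^{-1/2}\sup|\eta|\to0.$$
Thus Corollary 4 applies with $\mu=0$, although $\|\mu_k\|_\square=N_k^{1/2}\to\infty$.

## References

[1] A. Braides, G. Dal Maso, *Continuity of some non-local functionals with respect to a convergence of the underlying measures*, J. Math. Pures Appl. 170 (2023), 136–149. Statement numbers and comparisons refer to arXiv:2204.01552.

[2] A. Braides, G. Dal Maso, *Compactness for a class of integral functionals with interacting local and non-local terms*, arXiv:2212.11703.

[3] A. Braides, G. Dal Maso, *Validity and failure of the integral representation of Γ-limits of convex non-local functionals*, arXiv:2305.04679.

[4] H. Brezis, F. Browder, *A property of Sobolev spaces*, Comm. Partial Differential Equations 4 (1979), 1077–1083.

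[5] G. Buttazzo, G. Dal Maso, *Γ-limits of integral functionals*, J. Analyse Math. 37 (1980), 145–185.

[6] G. Dal Maso, *An Introduction to Γ-Convergence*, Birkhäuser, Boston, 1993.

[7] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, revised edition, CRC Press, Boca Raton, 2015.

[8] M. Grun-Rehomme, *Caractérisation du sous-différentiel d'intégrandes convexes dans les espaces de Sobolev*, J. Math. Pures Appl. 56 (1977), 149–156.

[9] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Dover, Mineola, 2006.
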